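\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Short Proofs for DP-Coloring Cartesian Products of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaul, Mudrock, Sharma, and Stratton bounded the DP-chromatic number of a Cartesian product. They proved that $G \square K_{k,t}$ attains their bound once $t$ reaches the $k$th power of a value of the DP color function of $G$, and that a smaller $t$ suffices when $G$ is a cycle. We give short, self-contained proofs of these theorems and of their sharpness for cycles when $k=1$. Taking the colors to be residues and the matchings between copies of $G$ to be translations reduces every construction of a bad cover to one sumset inclusion, for arbitrary graphs and for cycles of both parities. We also show that the smallest admissible $t$ for a fixed cycle $C_n$ is $e^{nk+O(\ln k)}$, and that the general bound on $t$ is never sharp for $k\geq 2$, which answers a question of those authors.
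\end{abstract}

\section{Introduction} \label{intro}

Graphs are finite and simple and have at least one vertex. We write $\N$ for the positive integers, $\Z_q$ for the integers modulo $q$, $C_n$ for the cycle on $n\geq 3$ vertices, and $K_{k,t}$ for the complete bipartite graph with parts of sizes $k$ and $t$. For subsets $A,B$ of an abelian group, $A+B=\{a+b : a\in A,\ b\in B\}$. The \emph{coloring number} $\col(G)$ is the least $r$ such that, in some ordering of $V(G)$, every vertex has fewer than $r$ earlier neighbors.

\subsection{DP-Coloring and the DP Color Function}

DP-coloring, due to Dvo\v{r}\'{a}k and Postle~\cite{DP15}, extends list coloring by letting each edge decide which colors conflict. A \emph{cover} $\mathcal{H}$ of $G$ gives each vertex $v$ a list $L(v)$ of colors and each edge $uv$ a matching, possibly empty, between $L(u)$ and $L(v)$. An \emph{$\mathcal{H}$-coloring} chooses $\varphi(v)\in L(v)$ for every $v$ so that no edge $uv$ has $\varphi(u)$ matched to $\varphi(v)$. These choices are the independent transversals of the cover graph used in~\cite{KMSS}. A cover is \emph{bad} if it has no coloring, \emph{full} if its matchings are all perfect, and \emph{$q$-fold} if its lists all have size $q$. In the last case we usually identify each list with $\Z_q$.

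The \emph{DP color function} $P_{DP}(G,q)$, introduced by Kaul and Mudrock~\cite{KM20}, is the least number of colorings of a $q$-fold cover of $G$. The \emph{DP-chromatic number} $\chi_{DP}(G)$ is the least $q\in\N$ with $P_{DP}(G,q)>0$. Since surplus colors can be discarded, a cover whose lists have size at least $\chi_{DP}(G)$ is never bad. Enlarging a matching creates no new colorings, so full covers suffice for computing both parameters.

\subsection{Coloring Cartesian Products of Graphs}

The \emph{Cartesian product} $G\square H$ has vertex set $V(G)\times V(H)$. Two vertices are adjacent when they agree in one coordinate and are adjacent in the other. We call the copy of $G$ on $V(G)\times\{v\}$ the \emph{fiber} over $v$.

Building on list coloring results in~\cite{BJ06,KM18}, Kaul, Mudrock, Sharma, and Stratton proved the following bound and showed that it is attained.

\begin{thm}[{\cite[Theorem 3]{KMSS}}] \label{thm: upper}
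All graphs $G$ and $H$ satisfy
\[\chi_{DP}(G\square H) \leq \min\{\chi_{DP}(G) + \col(H),\ \chi_{DP}(H) + \col(G)\} - 1.\]
\end{thm}

\begin{thm}[{\cite[Theorem 4]{KMSS}}] \label{thm: general}
Let $G$ be a graph with $\chi_{DP}(G)=m$, and let $k\in\N$. If $t \geq P_{DP}(G,m+k-1)^{k}$, then $\chi_{DP}(G\square K_{k,t}) = m+k$.
\end{thm}

Let $f(G,k)$ denote the least $t$ with $\chi_{DP}(G\square K_{k,t})=\chi_{DP}(G)+k$. Most of~\cite{KMSS} is devoted to $f(C_n,k)$. When discussing this quantity we always write
\begin{equation} \label{eq: notation}
q=k+2, \qquad d=P_{DP}(C_n,q), \qquad
N=\begin{cases} \binom{q}{2} & \text{if $n$ is odd},\\[2pt] \lfloor q/2\rfloor & \text{if $n$ is even}.\end{cases}
\end{equation}

\begin{thm}[{\cite[Theorems 7, 8 and Propositions 17, 20]{KMSS}}] \label{thm: cycle}
Let $n\geq 3$ and $k\in\N$, and let $c_k$ be the least $c\in\N$ with $q^k(1-Nk!/q^k)^c\leq 1$.

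(i) If $t\geq c_k(d/q)^k$, then $\chi_{DP}(C_n\square K_{k,t})=k+3$.

(ii) For $k=1$ this condition on $t$ is also necessary: $f(C_n,1)$ equals $(2^n-2)/3$ for odd $n$ and $2^n-1$ for even $n$.
\end{thm}

These are exactly the constants defined in~\cite{KMSS}. Indeed, $c_1=1$ for odd $n$, and in all other cases
\[
c_k=\left\lceil \frac{k\ln q}{k\ln q-\ln(q^k-Nk!)}\right\rceil .
\]
For odd $n$ we have $Nk!=q!/2$, and the denominator can be rewritten as $\ln 2+(k-1)\ln q-\ln(2q^{k-1}-(k+1)!)$.\footnote{For odd $n$ and $k=2$ the formula gives $c_2=2$, with equality in the defining inequality. The argument in~\cite{KMSS} needs strict inequality, and the value listed there is $3$. The value $2$ is obtained in~\cite{KMP26} by a separate construction. Our proof includes the case of equality.}

The proof of Theorem~\ref{thm: cycle} in~\cite{KMSS} treats the two parities separately. For each it characterizes the bad covers of the cycle, sorts colorings into equivalence classes, and matches the members of these classes to colors by random bijections. Kaul, Mudrock, and Sharma~\cite{KMS25} carried the odd case over to critical graphs. The closest work to ours is that of Kaul, Mudrock, Psyhogios, Sharma, Siutkin, and Upadhyay~\cite{KMP26}, who separate the choice of bijections from the rest of the construction by means of \emph{covering families} of permutations. Their reduction assumes $\chi(G)=\chi_{DP}(G)$, which excludes even cycles and does not give Theorem~\ref{thm: general} in general.

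\subsection{Outline of Results and an Open Question}

Sections~\ref{two}--\ref{four} prove Theorems~\ref{thm: upper}--\ref{thm: cycle} from the definitions. The main tool is Lemma~\ref{lem: translate}, which turns an inclusion $F^k\subseteq T+S$ into a bad cover of $G\square K_{k,|T|}$. Theorem~\ref{thm: general} is the case in which $S$ has one element. Theorem~\ref{thm: cycle}(i) is the case in which $S$ lies in the subgroup of constant functions. Since a translation is automatically a matching, there are no classes of colorings to enumerate and no bijections to construct or count, and Theorem~\ref{thm: cycle}(i) needs no characterization of bad covers.

Several ingredients are not new. The proof of Theorem~\ref{thm: upper} is the greedy argument of~\cite{BJ06,KMSS}. The covers placed on individual fibers, and the idea of shifting a coloring by a constant, come from~\cite{KMSS}. Matchings given by translations are those of group coloring~\cite{JLPT}, and covering a group by random translates is a standard device (see~\cite{BJR}). Our contribution is the reduction in Lemma~\ref{lem: translate} and the single argument that results from it. The saving is largest for Theorem~\ref{thm: cycle}.

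The method also gives two results that we have not found in the literature. They are completed in Section~\ref{five}. The first is a counterpart for cycles of Mudrock's bounds on $f(K_1,k)$~\cite{M18}.

\begin{thm} \label{thm: twosided}
For $n\geq 3$ and $k\in\N$,
\[
\frac{d^k}{N(k!)^n}\ \leq\ f(C_n,k)\ \leq\ \left\lceil \frac{q^{kn}}{N(k!)^n}\, k\ln d\right\rceil .
\]
\end{thm}

For fixed $n$, Stirling's formula now gives $f(C_n,k)=e^{nk+O(\ln k)}$, whereas the bound in Theorem~\ref{thm: cycle} is $k^{(n-1+o(1))k}$. The second result answers~\cite[Question 6]{KMSS}, which asks whether some graph makes Theorem~\ref{thm: general} sharp for all $k$.

\begin{pro} \label{pro: never}
Let $G$ be a graph, let $k\geq 2$, and let $D=P_{DP}(G,\chi_{DP}(G)+k-1)$. Then $f(G,k)\leq D^{k-1}(D+1)/2<D^k$.
\end{pro}

For fixed $k$, Theorem~\ref{thm: twosided} places the limit points of $f(C_n,k)^{1/n}$ between $(k+1)^k/k!$ and $(k+2)^k/k!$. This suggests the following.

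\begin{ques}
For fixed $k\geq 2$, does $f(C_n,k)^{1/n}$ converge as $n\to\infty$, and if so, to what?
\end{ques}

\section{Cartesian Products of Arbitrary Graphs} \label{two}

We start with the upper bound.

\begin{customthm}{\ref{thm: upper}}
All graphs $G$ and $H$ satisfy
\[\chi_{DP}(G\square H) \leq \min\{\chi_{DP}(G) + \col(H),\ \chi_{DP}(H) + \col(G)\} - 1.\]
\end{customthm}

\begin{proof}
Given a $(\chi_{DP}(G)+\col(H)-1)$-fold cover, color the fibers one at a time, following an ordering of $V(H)$ that witnesses $\col(H)$. When a fiber is reached, each of its vertices has at most $\col(H)-1$ colored neighbors, and each of these forbids at most one color. At least $\chi_{DP}(G)$ colors remain in every list, so the fiber can be colored. Exchanging $G$ and $H$ gives the other bound.
\end{proof}

Since $\col(K_{k,t})\leq k+1$, the equality $\chi_{DP}(G\square K_{k,t})=\chi_{DP}(G)+k$ holds precisely when $G\square K_{k,t}$ has a bad $(\chi_{DP}(G)+k-1)$-fold cover.

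\subsection{Bad Covers from Translations}

Let $\Omega$ be the additive group of $k$-tuples $s=(s_1,\ldots,s_k)$ of functions $V(G)\to\Z_q$. We say that $s$ \emph{blocks} a $q$-fold cover $\mathcal{B}$ of $G$ if deleting $s_1(u),\ldots,s_k(u)$ from the list of each vertex $u$ leaves a bad cover.

\begin{lem} \label{lem: translate}
Let $\mathcal{A}$ and $\mathcal{B}$ be $q$-fold covers of $G$, and let $F$ be the set of $\mathcal{A}$-colorings. Suppose $S,T\subseteq\Omega$, every element of $S$ blocks $\mathcal{B}$, and $F^k\subseteq T+S$. Then $G\square K_{k,t}$ has a bad $q$-fold cover for every $t\geq |T|$.
\end{lem}

\begin{proof}
Let $x_1,\ldots,x_k$ form one part of $K_{k,t}$, and choose distinct vertices $y_g$, for $g\in T$, in the other. Put $\mathcal{A}$ on the fiber over each $x_j$ and $\mathcal{B}$ on the fiber over each $y_g$. Match color $a$ at $(u,x_j)$ with color $a-g_j(u)$ at $(u,y_g)$, and leave all remaining matchings empty.

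A coloring of the fibers over $x_1,\ldots,x_k$ is a tuple $\varphi\in F^k$. Write $\varphi=g+s$ with $g\in T$ and $s\in S$. Then $\varphi$ forbids the colors $s_1(u),\ldots,s_k(u)$ at $(u,y_g)$, so the fiber over $y_g$ cannot be colored.
\end{proof}

\begin{customthm}{\ref{thm: general}}
Let $G$ be a graph with $\chi_{DP}(G)=m$, and let $k\in\N$. If $t \geq P_{DP}(G,m+k-1)^{k}$, then $\chi_{DP}(G\square K_{k,t}) = m+k$.
\end{customthm}

\begin{proof}
Let $q=m+k-1$, and choose $\mathcal{A}$ with $|F|=P_{DP}(G,q)$. Take a bad $(m-1)$-fold cover on the colors $k,\ldots,q-1$ (with empty lists if $m=1$), and form $\mathcal{B}$ by adding unmatched colors $0,\ldots,k-1$. The tuple of constant functions $s=(0,\ldots,k-1)$ blocks $\mathcal{B}$. Apply Lemma~\ref{lem: translate} with $S=\{s\}$ and $T=F^k-s$.
\end{proof}

\section{Covers of Cycles} \label{three}

Write $C_n=u_1u_2\cdots u_nu_1$, and let $q\geq 2$. For a permutation $\tau$ of $\Z_q$, let $\mathcal{C}_\tau$ be the $q$-fold cover that matches equal colors on the edges $u_1u_2,\ldots,u_{n-1}u_n$ and matches $a$ at $u_n$ with $\tau(a)$ at $u_1$. Every full $q$-fold cover takes this form once the names of the colors at $u_1$ are carried along the path $u_1\cdots u_n$. A standard transfer matrix computation counts its colorings.

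\begin{lem} \label{lem: count}
The cover $\mathcal{C}_\tau$ has $(q-1)^n+(-1)^n(\fix(\tau)-1)$ colorings, where $\fix(\tau)$ is the number of fixed points of $\tau$.
\end{lem}

\begin{proof}
Let $J$ be the $q\times q$ all-ones matrix, and let $Q$ have entry $1$ in the positions $(a,\tau(a))$ and $0$ elsewhere. The number of colorings is $\tr\big((J-I)^{n-1}(J-Q)\big)$, which equals $\tr\big((J-I)^nQ\big)$ because $JQ=J$. Now substitute
\[
(J-I)^n=(-1)^nI+\frac{(q-1)^n-(-1)^n}{q}\,J,
\]
and use $\tr\, Q=\fix(\tau)$ and $\tr(JQ)=q$.
\end{proof}

The count is minimized by $\tau(a)=a$ when $n$ is odd and by $\tau(a)=a+1$ when $n$ is even. This recovers the known values~\cite{KM20}
\begin{equation} \label{eq: PDP}
P_{DP}(C_n,q)=\begin{cases}(q-1)^n-(q-1) & \text{if $n$ is odd},\\ (q-1)^n-1 & \text{if $n$ is even},\end{cases}
\end{equation}
and shows that $\chi_{DP}(C_n)=3$.

Call a $\tau$-invariant set of two colors a \emph{bad pair} of $\tau$ if the restriction of $\mathcal{C}_\tau$ to these colors is bad. By Lemma~\ref{lem: count} with $q=2$, this means that $\tau$ fixes both colors if $n$ is odd, and that $\tau$ exchanges them if $n$ is even. So, with $N$ as in~\eqref{eq: notation}, no permutation has more than $N$ bad pairs. Equality holds for the identity when $n$ is odd, and for a product of $\lfloor q/2\rfloor$ disjoint transpositions when $n$ is even.

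\section{Products of Cycles with Complete Bipartite Graphs} \label{four}

Throughout this section $G=C_n$, and $q$, $d$, and $N$ are as in~\eqref{eq: notation}.

\subsection{Constructing a Bad Cover}

Let $\Gamma\cong\Z_q^k$ be the subgroup of $\Omega$ formed by the tuples of constant functions. We will see that $F^k$ is a union of cosets of $\Gamma$, so that only $\Gamma$ has to be covered by translates of $S$.

\begin{customthm}{\ref{thm: cycle}(i)}
If $t\geq c_k(d/q)^k$, then $\chi_{DP}(C_n\square K_{k,t})=k+3$.
\end{customthm}

\begin{proof}
Let $\mathcal{A}=\mathcal{C}_\tau$, where $\tau(a)=a$ for odd $n$ and $\tau(a)=a+1$ for even $n$. Its set of colorings $F$ has size $d$ and is closed under adding constants. Hence $F_0=\{\varphi\in F:\varphi(u_1)=0\}$ has size $d/q$, and $F^k=F_0^k+\Gamma$.

Let $\mathcal{B}=\mathcal{C}_\rho$, where $\rho$ has $N$ bad pairs. Let $S\subseteq\Gamma$ consist of the $Nk!$ tuples that list, in some order, the $k$ colors outside a bad pair of $\rho$. Each of them blocks $\mathcal{B}$.

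Choose $r_1,\ldots,r_{c_k}\in\Gamma$ uniformly and independently. Put $R=\{r_1,\ldots,r_{c_k}\}$ and $Z=|\Gamma\setminus(R+S)|$. Then
\[\mathbb{E}[Z]=q^k(1-Nk!/q^k)^{c_k}\leq 1.\]
Moreover, $Z$ is not identically $1$. When the $r_i$ coincide, $Z=|\Gamma\setminus S|$, which is $0$ or $2$ for $k=1$ and is at least $q$ for $k\geq 2$, since no tuple $(a,\ldots,a)$ then lies in $S$. Therefore some choice gives $Z=0$, and for that choice
\[F^k=F_0^k+\Gamma=(F_0^k+R)+S.\]
Apply Lemma~\ref{lem: translate} with $T=F_0^k+R$, which has at most $c_k(d/q)^k$ elements.
\end{proof}

\subsection{Sharpness}

For $k=1$, the count below appears in~\cite{KMSS}, with a separate proof for each parity. The greedy step is the usual one for bad covers of cycles (compare~\cite{KO19}).

\begin{lem} \label{lem: lower}
If $C_n\square K_{k,t}$ has a bad $q$-fold cover, then $t\geq d^k/(N(k!)^n)$.
\end{lem}

\begin{proof}
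We may assume that the cover is full. Let $\{x_1,\ldots,x_k\}$ and $Y$ be the parts of $K_{k,t}$. The fibers over $x_1,\ldots,x_k$ together have at least $d^k$ colorings $\varphi$. No edges join different fibers over $Y$, so each $\varphi$ fails to extend to the fiber over some $y\in Y$. It suffices to show that at most $N(k!)^n$ colorings fail at a given $y$.

Rename colors so that this fiber carries $\mathcal{C}_\tau$. Suppose $\varphi$ fails, and let $L_i$ be the set of colors it leaves available at $(u_i,y)$, so that $|L_i|\geq 2$. If we color greedily around the cycle, only the last vertex can run out of colors. It does not run out if it has three colors available, or if the color of the first vertex is matched to none of them. We may start from any available color at any vertex and go in either direction. Hence every $L_i$ has size $2$, and each matching takes the available colors at one end onto those at the other. Thus $L_1=\cdots=L_n$ is $\tau$-invariant, and it is a bad pair of $\tau$.

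There are at most $N$ choices for this pair. For each $i$, the colors $\varphi_1(u_i),\ldots,\varphi_k(u_i)$ are matched to the $k$ colors outside the pair in one of $k!$ orders. These $n$ orders determine $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cycle}(ii)]
For $k=1$, Lemma~\ref{lem: lower} and part~(i) give $d/N\leq f(C_n,1)\leq c_1d/3$. The two sides agree, because $(N,c_1)=(3,1)$ for odd $n$ and $(N,c_1)=(1,3)$ for even $n$. The value of $d$ is given by~\eqref{eq: PDP}.
\end{proof}

\section{Two Further Bounds} \label{five}

The proofs of Theorems~\ref{thm: upper}--\ref{thm: cycle} are now complete. To obtain Theorem~\ref{thm: twosided}, we choose the translates in $\Omega$ rather than in $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm: twosided}]
The lower bound is Lemma~\ref{lem: lower}. For the upper bound, keep $F$ and $\mathcal{B}=\mathcal{C}_\rho$ from the proof of Theorem~\ref{thm: cycle}(i). Let $S$ consist of all $s\in\Omega$ for which $\Z_q\setminus\{s_1(u),\ldots,s_k(u)\}$ is the same bad pair of $\rho$ at every vertex $u$. These tuples block $\mathcal{B}$, and they make up a proportion $p=N(k!)^n/q^{kn}$ of $\Omega$. Form $T$ by drawing $t=\lceil (k\ln d)/p\rceil$ elements of $\Omega$ uniformly and independently. The expected size of $F^k\setminus(T+S)$ is $d^k(1-p)^t<d^ke^{-pt}\leq 1$, so Lemma~\ref{lem: translate} applies to some outcome.
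\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro: never}]
In the cover built for Theorem~\ref{thm: general}, each $\varphi\in F^k$ has its own fiber, in which $\varphi_j(u)$ is matched to $j-1$ for all $u$ and $j$. Wherever $\varphi_1(u)\neq\varphi_2(u)$, replace the matchings from both $(u,x_1)$ and $(u,x_2)$ into this fiber by the matching that pairs $\varphi_1(u)$ with $0$ and $\varphi_2(u)$ with $1$. Now $\varphi$ and $(\varphi_2,\varphi_1,\varphi_3,\ldots,\varphi_k)$ each forbid the colors $0,\ldots,k-1$ throughout the fiber. One fiber therefore serves both tuples, and $D^{k-2}\binom{D+1}{2}$ fibers suffice.

Finally, $D\geq 2$. The lists of $\mathcal{A}$ have size greater than $\chi_{DP}(G)$, so after deleting a color used by one $\mathcal{A}$-coloring we can still find another.
\end{proof}

\end{document}
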